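\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{The homeomorphism group of a Sierpi\'nski carpet of any dimension
has automatic continuity and the small index property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\pf}{\noindent{\sc proof}\hspace{0.1in}}
\newcommand{\sub}{\subseteq}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\inte}{int}

\begin{document}
\maketitle

\begin{abstract}
A topological group has automatic continuity if all its homomorphisms into
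separable topological groups are continuous. We prove that the homeomorphism
group of the Sierpi\'nski carpet has this property, as do its analogues in all
dimensions. We also determine its subgroups of index less than $2^{\aleph_0}$.
They are the preimages of the subgroups of the mapping class groups of spheres
with finitely many holes.
\end{abstract}

\section{Introduction}

Fix a closed connected PL manifold $M$ of dimension $n\geq 2$, with a metric
$d$. A {\em hole} in an $n$-manifold $N$ is the image of the closed unit ball
under a topological embedding of $\RR^n$ in $N$. A {\em hole system} on a
compact $N$ is a family of pairwise disjoint holes which has dense union and is
{\em null}, that is, for each $\varepsilon>0$ only finitely many members have
diameter greater than $\varepsilon$. Fix a hole system $\DD$ on $M$, and put
$$X=M\setminus\bigcup_{D\in\DD}\inte D,\qquad
M_F=M\setminus\bigcup_{D\in F}\inte D\quad(F\sub\DD\hbox{ finite}).$$
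Let $G$ be the group of homeomorphisms of $X$ which permute the spheres
$\partial D$, with the topology of uniform convergence. The case of most
interest is $M=S^n$. Then $X$ is the Sierpi\'nski carpet of dimension $n-1$ (the
usual carpet when $n=2$), and $G$ is all of $\Homeo(X)$.

Our main theorem says that if $W=W^{-1}\sub G$ and fewer than $2^{\aleph_0}$
left translates of $W$ cover $G$, then
$$W^{16(n+1)}\hbox{ is a neighborhood of the identity.}$$
It follows that every homomorphism from $G$ to a separable group is continuous
({\em automatic continuity}) and that every subgroup of index less than
$2^{\aleph_0}$ is open (the {\em small index property}). We then find these
subgroups. The setwise stabilizer $G_F$ of a finite $F\sub\DD$ maps onto the
mapping class group $\Mod(M_F)=\pi_0\Homeo(M_F)$, with kernel $K_F$, and a
subgroup $L$ has index less than $2^{\aleph_0}$ exactly when
$$K_F\leq L\leq G_F$$
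for some finite $F$.

The closest earlier result is the following theorem of Mann. It had been proved
by Rosendal and Solecki for the circle [R So] and by Rosendal for surfaces [R].

\begin{theorem}\label{mann}
The homeomorphism group of a compact manifold has automatic continuity.
\end{theorem}
\pf See [M1], and [R Su] for a shorter proof.

\medskip

Automatic continuity is also known for the homeomorphism groups of the Cantor
set [R So] and of the universal Wa\.zewski dendrite [D], and for groups of
homeomorphisms of a manifold preserving a submanifold [M1] or a Cantor set
[M2]. As far as we know, the problem was open for carpets in every dimension.
For other work on the group of the usual carpet see [B] and [K P].

The proof of Theorem \ref{mann} breaks a homeomorphism near the identity into
factors with small supports, using the deformation theorem of Edwards and Kirby
quoted below. The group $G$ is totally disconnected, so no such deformation
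takes place inside it, and the factors obtained in $M$ do not preserve $X$. In
section 2 we repair these factors while controlling their sizes and supports.
The same repair turns an isotopy into a finite sequence of small steps inside
$G$, and this yields the list of open subgroups. The commutator and conjugation
argument in Theorem \ref{main} is that of [R So], [R] and [M1]. The counting
argument in Lemma \ref{count} follows Dixon, Neumann and Thomas [D N T].

\begin{notation}
For maps $f,g$ let $d(f,g)=\sup_x d(f(x),g(x))$. A homeomorphism $f$ is
{\em $\varepsilon$-small} if $d(f,id)\leq\varepsilon$. It is {\em supported in}
$A$ if it is the identity outside $A$. We write $G(A)$ for the group of
elements of $G$ supported in $A\cap X$, and $A^{[r]}$ for the set of points at
distance at most $r$ from $A$. If $\EE$ is a hole system on $N$, then
$H(N,\EE)$ is the group of homeomorphisms of $N$ which permute $\EE$.
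\end{notation}

\begin{theorem}[Edwards and Kirby]\label{EK}
Let $N$ be a compact manifold, possibly with boundary. Let $C,A\sub N$ be
compact, with neighborhoods $U$ and $V$ respectively. For every
$\varepsilon>0$ there is $\delta>0$ with the following property. Every
$\delta$-small homeomorphism $f$ of $N$ which is the identity on $V$ is
isotopic to one which is the identity on $C$, through $\varepsilon$-small
homeomorphisms which agree with $f$ outside $U$ and are the identity on $A$.
\end{theorem}
\pf See [E K], Theorem 5.1.

\medskip

Taking $C=N$, we see that a sufficiently small homeomorphism which is the
identity on $V$ is isotopic to the identity relative to $A$.

\begin{theorem}[Toru\'nczyk's lemma]\label{unique}
If $\EE$ and $\EE'$ are hole systems on a compact $n$-manifold $N$, then some
homeomorphism of $N$ which is the identity on $\partial N$ carries $\EE'$ onto
$\EE$.
\end{theorem}
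\pf See [J], and [Sw] for the statement in all dimensions. The case of a disc
goes back to Whyburn [W], and that of a ball of dimension other than 4 to
Cannon [C].

\medskip

Thus $X$ and $G$ depend only on $M$, and we are free to choose a convenient
$\DD$. We do so in section 2. First we record two elementary facts.

\begin{lemma}
If $M=S^n$, then $G=\Homeo(X)$.
\end{lemma}
\pf We recall the standard argument that the $\partial D$ are the only
$(n-1)$-spheres in $X$ which do not separate $X$.

Suppose $X\setminus\partial D$ were the disjoint union of two nonempty
relatively closed sets. The boundary of any other hole is connected, so it lies
in one of these sets. Add the hole to that set. Since $\DD$ is null, the two
enlarged sets are closed in $M\setminus D$, and they partition this connected
space, which is absurd.

Conversely, let $\Sigma\sub X$ be an $(n-1)$-sphere which does not separate
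$X$. One of the two components of $S^n\setminus\Sigma$ misses $X$. Being
connected, it lies in a single $\inte D$, and so equals $\inte D$. By the
Jordan--Brouwer theorem its frontier is $\Sigma$, so $\Sigma=\partial D$.

\begin{lemma}\label{extend}
Let $F\sub\DD$ be finite.
\begin{enumerate}
\item Every $g\in G_F$ extends to an element of $H(M_F,\DD\setminus F)$, and
any two such extensions are isotopic.
\item For every $\varepsilon>0$ there is $\delta>0$ such that each
$\delta$-small $g\in G$ fixes every member of $F$ and has an
$\varepsilon$-small extension as in 1. This extension can be taken to be the
identity on every hole on whose boundary $g$ is the identity.
\item $G$ is closed in $\Homeo(X)$, and so is a Polish group.
\end{enumerate}
\end{lemma}
\pf 1. Identify each hole with the unit ball and extend $g$ by coning. The
result is continuous because $\DD$ is null. Two extensions differ by a
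homeomorphism which is the identity on $X$. Apply the Alexander trick in all
holes at once. This gives an isotopy, again because $\DD$ is null.

2. Given $D\in\DD$, only finitely many other holes have diameter at least
$\frac12\diam\partial D$, and they are at positive distance from $D$. Hence
every sufficiently small $g$ fixes $D$. Let $F'$ consist of $F$ and the holes of
diameter greater than $\varepsilon/3$. Choose $\delta\leq\varepsilon/3$ so that
a $\delta$-small $g$ fixes each member of $F'$ and its cone extension is
$\varepsilon$-small on each of them. The remaining holes are permuted among
themselves, so their points move by at most
$\varepsilon/3+\delta+\varepsilon/3$.

3. Suppose $g_k\in G$ and $g_k\to g$. For each $D$, the elements
$g_l^{-1}g_k$ and $g_lg_k^{-1}$ fix $D$ when $k,l$ are large. So $g_k(D)$ and
$g_k^{-1}(D)$ are eventually constant, and $g\in G$.

\begin{defi}
For finite $F\sub\DD$, let $\mu_F:G_F\to\Mod(M_F)$ be the homomorphism sending
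$g$ to the isotopy class of its extensions, and let $K_F=\ker\mu_F$.
Homeomorphisms and isotopies are allowed to move the boundary of $M_F$.
\end{defi}

\section{Constructing $X$ from a chain of triangulations}

In this section $N$ denotes a compact $n$-dimensional submanifold of $M$. For
any closed nowhere dense $Z\sub N$ there is a hole system on $N$ whose holes
miss $Z$. To get one, run through a countable base of nonempty open sets, and
whenever the $k$-th set meets no earlier hole, choose in it a hole of diameter
less than $1/k$ missing $Z$.

\begin{defi}
A {\em tiling} of $N$ is a finite cover of $N$ by topological closed $n$-balls,
called tiles, whose manifold interiors are pairwise disjoint. Its mesh is the
largest diameter of a tile. A hole system is {\em subordinate} to a tiling if
each hole lies in the interior of a tile.
\end{defi}

Distinct tiles meet only in their boundaries. The union of these boundaries is
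closed and nowhere dense, and it contains $\partial N$.

\begin{lemma}\label{tiles}
Let $\EE$ and $\EE'$ be hole systems on $N$ subordinate to the same tiling.
Then there is a homeomorphism $\theta$ of $N$ with $\theta(\EE')=\EE$ such that
\begin{enumerate}
\item $\theta$ maps each tile onto itself;
\item $\theta$ is the identity on each tile in which $\EE$ and $\EE'$ agree;
\item $\theta$ is isotopic to the identity relative to $\partial N$.
\end{enumerate}
\end{lemma}
\pf Both systems induce hole systems on every tile. Apply Theorem \ref{unique}
in each tile where they differ. The Alexander trick in each tile gives 3.

\medskip

In the next lemma there are two tilings, and they need not have a common
refinement.

\begin{lemma}\label{repair}
Let $\EE$ and $\EE'$ be hole systems on $N$, subordinate respectively to
tilings $\TT$ and $\TT'$ of mesh at most $\delta$. Let $S$ be the union of the
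holes which belong to exactly one of $\EE$ and $\EE'$. Then there is a
$2\delta$-small homeomorphism $\theta$ of $N$, supported in $S^{[2\delta]}$ and
isotopic to the identity relative to $\partial N$, with $\theta(\EE')=\EE$.
\end{lemma}
\pf Let $S_1$ be the union of the tiles of $\TT$ which meet $S$, so that
$S\sub S_1\sub S^{[\delta]}$. We define a third hole system $\EE''$. In the
tiles of $\TT$ which miss $S$, keep the holes of $\EE$. These belong to $\EE'$
as well. In each tile of $\TT$ which meets $S$, choose a new hole system
missing the boundaries of the tiles of $\TT'$. Then $\EE''$ is subordinate to
both $\TT$ and $\TT'$.

Lemma \ref{tiles} for $\TT$ gives a $\delta$-small $\theta_1$, supported in
$S_1$, with $\theta_1(\EE'')=\EE$. A hole disjoint from $S_1$ belongs to all of
$\EE,\EE',\EE''$ or to none of them. Hence $\EE'$ and $\EE''$ agree in every
tile of $\TT'$ disjoint from $S_1$. Lemma \ref{tiles} for $\TT'$ now gives a
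$\delta$-small $\theta_2$, supported in $S_1^{[\delta]}$, with
$\theta_2(\EE')=\EE''$. Take $\theta=\theta_1\theta_2$.

\begin{lemma}\label{split}
Let $B\sub N$ be compact, let $V_1,V_2$ be open subsets of $N$ covering $B$, and
let $\eta>0$. There is $\delta>0$ such that the following holds for every hole
system $\EE$ on $N$ which is subordinate to a tiling of mesh at most $\eta$. If
$f\in H(N,\EE)$ is $\delta$-small and supported in $B$, then $f=f_1f_2$, where
$f_i\in H(N,\EE)$ is $5\eta$-small and supported in $V_i^{[6\eta]}$.
\end{lemma}
\pf The open sets $V_1$ and $N\setminus B$ cover $N\setminus V_2$. So
$N\setminus V_2=C\cup A$ with $C,A$ compact, $C\sub V_1$ and
$A\cap B=\emptyset$. Choose an open $U$ with $C\sub U\sub\overline U\sub V_1$.
Let $\delta$ be given by Theorem \ref{EK} for $V=N\setminus B$ and
$\varepsilon=\eta/2$. Decrease it so that $\delta\leq\eta/2$ and
$N\cap U^{[\delta]}\sub V_1$.

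Given $f$, we obtain an $\eta/2$-small homeomorphism $u_2$ of $N$ which agrees
with $f$ outside $U$ and is the identity on $C\cup A$. Thus $u_2$ is supported
in $V_2$. The homeomorphism $u_1=fu_2^{-1}$ is $\eta$-small and supported in
$f(U)\sub V_1$. Since $f(\EE)=\EE$, we can put
$$\EE'=u_2(\EE)=u_1^{-1}(\EE).$$
This system is subordinate to the image under $u_2$ of the given tiling, and
that image has mesh at most $2\eta$.

If a hole misses $V_i$, it is fixed by $u_i$, so it belongs to $\EE$ if and only
if it belongs to $\EE'$. Hence a hole belonging to just one of the two systems
meets both $V_1$ and $V_2$. It has diameter at most $2\eta$. By Lemma
\ref{repair} there is a $4\eta$-small $\theta$, supported in
$V_1^{[6\eta]}\cap V_2^{[6\eta]}$, with $\theta(\EE')=\EE$. Put
$f_1=u_1\theta^{-1}$ and $f_2=\theta u_2$.

\begin{defi}
A hole system $\DD$ on $M$ is {\em standard} if it is the union of finite sets
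$F_0\sub F_1\sub\cdots$ of PL balls, and there are PL triangulations $\tau_k$ of
$M$ such that
\begin{enumerate}
\item $\tau_{k+1}$ subdivides $\tau_k$, and $\mesh\tau_k\to0$;
\item $\tau_k$ is the second barycentric subdivision of a triangulation in
which the members of $F_k$ are subcomplexes;
\item each $D\in\DD\setminus F_k$ lies in the interior of an $n$-simplex of
$\tau_k$.
\end{enumerate}
\end{defi}

\begin{lemma}\label{standard}
Let $F$ be a finite family of disjoint holes in $M$ which are PL balls, and let
$\varepsilon>0$. There is a standard system with $F_0=F$ and
$\mesh\tau_0\leq\varepsilon$. Every hole system containing $F$ is carried onto
it by a homeomorphism of $M$ which is the identity on $\bigcup F$.
\end{lemma}
\pf Choose $\tau_0$ of mesh at most $\varepsilon$ satisfying 2. Given $F_k$ and
$\tau_k$, choose a linear $n$-simplex in the interior of each $n$-simplex of
$\tau_k$ which is not contained in $\bigcup F_k$. Add these to $F_k$ to form
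$F_{k+1}$. Subdivide $\tau_k$ so that the new simplices are subcomplexes and
the mesh is less than $1/(k+1)$, and let $\tau_{k+1}$ be the second barycentric
subdivision of the result. The family $\bigcup_kF_k$ is null and has dense
union, and 1--3 hold. For the last assertion apply Theorem \ref{unique} to
$M_F$.

\medskip

From now on $\DD$ is standard. Each $M_F$ is then a connected PL manifold. The
$n$-simplices of $\tau_k$ lying in $M_{F_k}$ form a tiling of $M_{F_k}$, and
$\DD\setminus F_k$ is subordinate to it.

\begin{lemma}\label{fragment}
Let $B\sub X$ be closed, and let $O_1,\ldots,O_m$ be open subsets of $M$
covering $B$. For every $\varepsilon>0$ there is $\delta>0$ such that each
$\delta$-small $g\in G(B)$ is a product $g_1\cdots g_m$ with $g_i\in G(O_i)$
$\varepsilon$-small.
\end{lemma}
\pf The case $m=1$ is trivial. Let $m=2$. Choose open sets $V_1,V_2$ and
$0<\eta\leq\varepsilon/5$ such that
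$$B^{[\eta]}\sub V_1\cup V_2\qquad\hbox{and}\qquad V_i^{[6\eta]}\sub O_i.$$
Choose $k$ with $\mesh\tau_k\leq\eta$, and put $N=M_{F_k}$ and
$\EE=\DD\setminus F_k$. Let $\delta'$ be given by Lemma \ref{split} for the
compact set $B^{[\eta]}\cap N$, the open sets $V_i\cap N$, and $\eta$. By Lemma
\ref{extend}, a sufficiently small $g\in G(B)$ has a $\delta'$-small extension
$f\in H(N,\EE)$ which is the identity on every hole missing $B$. The holes of
$\EE$ have diameter at most $\eta$, so $f$ is supported in $B^{[\eta]}$. Factor
$f$ by Lemma \ref{split} and restrict the factors to $X$.

For $m>2$, choose an open $O'$ with $B\sub O_1\cup O'$ and
$\overline{O'}\sub O_2\cup\cdots\cup O_m$. Apply the case $m=2$ to $O_1,O'$.
The second factor can be made as small as we wish, so the induction hypothesis
for $\overline{O'}\cap X$ applies to it.

\begin{defi}
Let $\RR^n_+=\{x\in\RR^n\mid x_n\geq0\}$. A {\em cell} $Q$ in $N$ is the image
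of $\{|x|\leq1\}$ under a homeomorphism of $\RR^n$ or $\RR^n_+$ onto an open
subset of $N$. We write $Q^\circ$ for the image of $\{|x|<1\}$, which is open in
$N$. A cell $Q$ in $M_F$ is {\em adapted} if $Q\setminus Q^\circ$ meets no
member of $\DD\setminus F$.
\end{defi}

\begin{lemma}\label{cover}
For every $\varepsilon>0$ there are a finite $F\sub\DD$, finite families
$\QQ_0,\ldots,\QQ_n$ of adapted cells in $M_F$, and for each of these cells $Q$
an adapted cell $Q_+$ with $Q\sub Q_+^\circ$, such that
\begin{enumerate}
\item the sets $Q^\circ$ cover $M_F$;
\item for each $i$, the cells $Q_+$ with $Q\in\QQ_i$ are pairwise disjoint;
\item every $Q_+$ has diameter at most $\varepsilon$.
\end{enumerate}
\end{lemma}
\pf Choose $k$ with $\mesh\tau_k\leq\varepsilon/4$. Let $F=F_k$, and let $\tau$
be the triangulation of $M_F$ induced by $\tau_k$. Consider the open stars of
the vertices in the barycentric subdivision of $\tau$. They cover $M_F$. Each
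has diameter at most $\varepsilon/2$ and is homeomorphic to $\RR^n$ or
$\RR^n_+$. The stars of the barycenters of two distinct $i$-simplices are
disjoint. By compactness we can choose cells $Q\sub Q_+^\circ$ in each star so
that 1 holds. Let $\QQ_i$ consist of the cells $Q$ coming from $i$-simplices.

Choose a hole system $\EE'$ on $M_F$ missing the $(n-1)$-skeleton of $\tau$ and
all the sets $Q\setminus Q^\circ$ and $Q_+\setminus Q_+^\circ$. By Lemma
\ref{tiles} some $\varepsilon/4$-small homeomorphism carries $\EE'$ onto
$\DD\setminus F$. The images of our cells under it are adapted and satisfy
1--3.

\medskip

Infinite products in $G$ are understood as follows. Suppose the $g_m\in G$ are
supported in pairwise disjoint sets and $d(g_m,id)\to0$. Then the partial
products and their inverses converge uniformly, so $\prod_mg_m$ exists and lies
in $G$.

\begin{lemma}\label{shift}
Let $Q$ be an adapted cell in $M_F$.
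\begin{enumerate}
\item There are $t\in G(Q)$ and $p\in Q\setminus Q^\circ$ such that
$t^m(B)\to p$ as $m\to\infty$, for every compact $B\sub Q^\circ\cap X$. Given
$B$, we may replace $t$ by a power so that the sets $t^m(B)$, $m\geq0$, are
pairwise disjoint.
\item Every $g\in G$ supported in a compact subset of $Q^\circ$ is a commutator
of two elements of $G(Q)$.
\end{enumerate}
\end{lemma}
\pf 1. The map $x\mapsto x/(1+|x|)$ identifies $\RR^n$ or $\RR^n_+$ with
$Q^\circ$. Choose a hole system on the cube $[0,1]^n$, and take all its integer
translates lying in $\RR^n$, respectively $\RR^n_+$. The diameters in $Q$ of the
translated cubes tend to $0$, so we obtain a hole system $\EE'$ on the ball $Q$.
Let $t'$ be translation by the first basis vector, which preserves $\RR^n_+$
because $n\geq2$. It preserves $\EE'$ and extends continuously by the identity
on $Q\setminus Q^\circ$. Its positive iterates push every compact subset of
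$Q^\circ$ to a single point $p\in Q\setminus Q^\circ$.

Since $Q$ is adapted, each member of $\DD\setminus F$ either misses $Q$ or lies
in its manifold interior. Those of the second kind form a hole system on $Q$. By
Theorem \ref{unique} this system is $\theta(\EE')$ for a homeomorphism $\theta$
of $Q$ which is the identity on $\partial Q$. Extend $\theta t'\theta^{-1}$ by
the identity to $M_F$, and let $t$ be its restriction to $X$. As $p\notin B$,
we have $t^m(B)\cap B=\emptyset$ for all large $m$, which gives the last
assertion.

2. This is Anderson's trick [A]. Let $g$ be supported in the compact set
$B\sub Q^\circ\cap X$, and take $t$ as in 1 with the $t^m(B)$ disjoint. Put
$a=\prod_{m\geq0}t^mgt^{-m}$. Then $a\in G(Q)$ and $g=ata^{-1}t^{-1}$.

\section{The proof of automatic continuity and the list of subgroups of small
index}

\begin{defi}
A set $W\sub G$ is {\em large} if $W=W^{-1}$ and $G$ is the union of fewer than
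$2^{\aleph_0}$ left translates of $W$.
\end{defi}

\begin{lemma}\label{count}
Let $W$ be large.
\begin{enumerate}
\item The closure of $W^4$ is a neighborhood of the identity.
\item Suppose the full direct product $\prod_{m<\omega}P_m$ of groups $P_m$ is
embedded in $G$. Then for some $m$ we have $[a,b]\in W^8$ for all $a,b\in P_m$.
\end{enumerate}
\end{lemma}
\pf In any family $\langle x_\rho\mid\rho\in2^\omega\rangle$ of elements of $G$,
two members lie in the same translate of $W$. So
\begin{equation}\tag{$*$}
x_\rho^{-1}x_\nu\in W^2\quad\hbox{for some }\rho\neq\nu.
\end{equation}

1. If $\overline{W^2}$ had empty interior, the relation
$x^{-1}y\in\overline{W^2}$ would be nowhere dense in $G\times G$. Mycielski's
theorem ([K], 19.1) would then give a Cantor set of pairwise unrelated
elements, contrary to $(*)$. So $\overline{W^2}$ contains a nonempty open set
$O$, and $O^{-1}O\sub\overline{W^4}$.

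2. We first show that in any product $\prod_{s<\omega}R_s$ embedded in $G$ some
factor $R_s$ is {\em full}, meaning that each element of $R_s$ is the $s$-th
coordinate of an element of the product which lies in $W^2$. If not, choose a
counterexample $r_s\in R_s$ for every $s$, and put
$x_\rho=\langle r_s^{\rho(s)}\mid s<\omega\rangle$. Take $\rho\neq\nu$ as in
$(*)$ and $s$ with $\rho(s)\neq\nu(s)$. Either $x_\rho^{-1}x_\nu$ or its inverse
has $s$-th coordinate $r_s$, and both lie in $W^2$, a contradiction.

Partition $\omega$ into infinite sets $I_s$, $s<\omega$, and let
$R_s=\prod_{m\in I_s}P_m$. Choose $s$ with $R_s$ full in the whole product. Then
choose $m\in I_s$ with $P_m$ full in $R_s$. Let $a,b\in P_m$. There is
$a'\in W^2$ in the whole product whose $m$-th coordinate is $a$ and whose other
coordinates in $I_s$ are trivial. There is $b'\in W^2\cap R_s$ whose $m$-th
coordinate is $b$. At every index other than $m$ one of $a',b'$ is trivial, so
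$[a,b]=[a',b']\in W^8$.

\begin{theorem}\label{main}
If $W\sub G$ is large, then $W^{16(n+1)}$ is a neighborhood of the identity.
\end{theorem}
\pf By Lemma \ref{count} there is $\varepsilon>0$ such that every
$\varepsilon$-small element of $G$ lies in $\overline{W^4}$. Take
$\QQ_0,\ldots,\QQ_n$ from Lemma \ref{cover} for this $\varepsilon$. Choose open
sets $O_Q\sub M$ which cover $X$ and satisfy
$$B_Q=\overline{O_Q}\cap X\sub Q^\circ.$$
For $i\leq n$ let $A_i=\prod_{Q\in\QQ_i}G(B_Q)$. List the sets $O_Q$ one family
after another and apply Lemma \ref{fragment} with $B=X$. It shows that
$A_0A_1\cdots A_n$ is a neighborhood of the identity. So it suffices to prove
that $A_i\sub W^{16}$ for each $i$.

Fix $i$, and let $P=\prod_{Q\in\QQ_i}G(Q)$. For each $Q\in\QQ_i$ apply Lemma
\ref{shift} to the cell $Q_+$ and the compact set $Q\cap X$. Let $t$ be the
product of the resulting elements. The sets $t^m(Q\cap X)$, for $m\geq0$ and
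$Q\in\QQ_i$, are pairwise disjoint, and their diameters tend to $0$. Hence
infinite products embed the full direct product of the groups $P_m=t^mPt^{-m}$
in $G$. By Lemma \ref{count} there is an $m$ such that every commutator of two
elements of $P_m$ lies in $W^8$.

The element $t^m$ preserves each $Q_+\cap X$ and is supported in the union of
these sets, so it is $\varepsilon$-small. It is therefore a limit of elements of
$W^4$. Since $B_Q$ is compact and $Q^\circ\cap X$ is open in $X$, some
$w\in W^4$ satisfies
$$t^{-m}w(B_Q)\sub Q^\circ\qquad\hbox{for all }Q\in\QQ_i.$$
Let $g\in A_i$. Then $t^{-m}wgw^{-1}t^m$ is a product, over $Q\in\QQ_i$, of
elements supported in compact subsets of $Q^\circ$. The cells are disjoint, so
by Lemma \ref{shift} this product is a commutator of two elements of $P$. Thus
$wgw^{-1}$ is a commutator of two elements of $P_m$, and
$$g\in w^{-1}W^8w\sub W^{16}.$$

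\medskip

We now determine the open subgroups of $G$.

\begin{lemma}\label{KF}
Let $F\sub F'$ be finite subsets of $\DD$.
\begin{enumerate}
\item $K_F$ is open and fixes each member of $F$. Moreover $K_{F'}\leq K_F$,
and $gK_Fg^{-1}=K_{g(F)}$ for $g\in G$.
\item $\mu_F$ is onto.
\item $K_F$ acts transitively on $\DD\setminus F$.
\end{enumerate}
\end{lemma}
\pf 1. Openness follows from Lemma \ref{extend} and Theorem \ref{EK}. An
isotopy starting at the identity preserves each boundary component. So $K_F$
fixes the members of $F$, and such an isotopy of $M_{F'}$ extends by coning to
$M_F$. Finally, $g$ extends to a homeomorphism of $M$ taking $M_F$ onto
$M_{g(F)}$.

For 2 and 3 we use the following remark. On a compact PL manifold $N$, every
hole system is subordinate to some tiling, since by Theorem \ref{unique} it is
the image of a system subordinate to a triangulation. So by Lemma \ref{repair},
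any hole system on $N$ is carried onto any other by a homeomorphism isotopic to
the identity relative to $\partial N$.

2. Given $f\in\Homeo(M_F)$, choose $\theta$ isotopic to the identity which
carries $f(\DD\setminus F)$ onto $\DD\setminus F$. Then $\mu_F$ sends the
restriction of $\theta f$ to the class of $f$.

3. Let $D,D'\in\DD\setminus F$. By the disc theorem ([Ro Sa], chapter 3) there
is a homeomorphism $f$ of $M_F$, isotopic to the identity, with $f(D)=D'$. Apply
the remark to $N=M_{F\cup\{D'\}}$ to get $\theta$ carrying
$f(\DD\setminus(F\cup\{D\}))$ onto $\DD\setminus(F\cup\{D'\})$. Extend $\theta$
by the identity over $D'$. The restriction of $\theta f$ to $X$ lies in $K_F$
and takes $D$ to $D'$.

\begin{lemma}\label{path}
Suppose $\mesh\tau_j\leq\delta$, and put $N=M_{F_j}$ and
$\EE=\DD\setminus F_j$. If $h\in H(N,\EE)$ is isotopic to the identity in
$\Homeo(N)$, then $h$ is a product of $10\delta$-small elements of $H(N,\EE)$.
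\end{lemma}
\pf Call a homeomorphism $f$ of $N$ {\em fine} if $f(\EE)$ is subordinate to a
tiling of mesh at most $2\delta$. For such an $f$, Lemma \ref{repair} gives a
$4\delta$-small homeomorphism carrying $f(\EE)$ onto $\EE$. Composing it with
$f$, we get $\hat f\in H(N,\EE)$ with $d(\hat f,f)\leq4\delta$. Elements of
$H(N,\EE)$ are fine, and for them we take $\hat f=f$. If $f$ and $g$ are fine
and $d(f,g)\leq2\delta$, then $\hat g\hat f^{-1}$ is $10\delta$-small. So it is
enough to join $id$ to $h$ by a finite sequence of fine homeomorphisms, with
consecutive terms at distance at most $2\delta$.

Let $\langle h_s\mid0\leq s\leq1\rangle$ be an isotopy from $id$ to $h$. By
uniform continuity there is $k>j$ such that
$$\diam h_s(\sigma)\leq\delta/2$$
for every $s$ and every simplex $\sigma\sub N$ of $\tau_k$. For $D\in F_k$ let
$D^*$ be the union of the $n$-simplices of $\tau_k$ which meet $D$. These sets
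are second derived neighborhoods of disjoint PL balls. So they are pairwise
disjoint PL balls, and $D\sub\inte D^*$ ([Ro Sa], chapter 3).

Let $\TT$ be the tiling of $N$ consisting of the $D^*$ with
$D\in F_k\setminus F_j$ and the remaining $n$-simplices of $\tau_k$ in $N$. Then
$\EE$ is subordinate to $\TT$. If $D\in F_k\setminus F_j$, both $D$ and $h(D)$
belong to $\EE$, so both have diameter at most $\delta$. Together with the
choice of $k$ this gives
$$\diam T\leq2\delta\quad\hbox{and}\quad\diam h(T)\leq2\delta\qquad
\hbox{for all }T\in\TT.$$

Choose a hole system $\EE'$ on $N$ missing the $(n-1)$-skeleton of $\tau_k$. It
too is subordinate to $\TT$. By Lemma \ref{tiles} there is a $\theta$ which
preserves each tile of $\TT$ and has $\theta(\EE)=\EE'$. Therefore
$$d(id,\theta)\leq2\delta\qquad\hbox{and}\qquad d(h\theta,h)\leq2\delta.$$
Every $h_s\theta$ is fine, because $h_s(\EE')$ is subordinate to the tiling by
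the images $h_s(\sigma)$ of the $n$-simplices of $\tau_k$ in $N$. For a
sufficiently fine partition $0=s_0<\cdots<s_r=1$, the sequence
$$id,\ h_{s_0}\theta,\ h_{s_1}\theta,\ \ldots,\ h_{s_r}\theta,\ h$$
is as required.

\begin{lemma}\label{generate}
For finite $F\sub\DD$, the group $K_F$ is generated by the groups
$K_{F\cup\{D\}}$ with $D\in\DD\setminus F$.
\end{lemma}
\pf Let $N=M_F$. Choose points $p_1,p_2\in N$ and $r>0$ with $d(p_1,p_2)>6r$,
and put $V_i=\{x\in N\mid d(x,p_i)>3r\}$. Then $V_1\cup V_2=N$. By Theorem
\ref{EK} there is a positive $\eta<r/6$ such that, for $i=1,2$, every
$5\eta$-small homeomorphism of $N$ which is the identity within distance $2r$ of
$p_i$ is isotopic to the identity relative to $N\cap\{p_i\}^{[r]}$. Let
$\delta\leq\eta$ be given by Lemma \ref{split} for $B=N$, $V_1$, $V_2$ and
$\eta$.

None of these choices involves the holes outside $F$. The assertion of the
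lemma is invariant under homeomorphisms of $M$. So by Lemma \ref{standard} we
may assume that $F=F_0$ and $\mesh\tau_0\leq\delta/10$.

By Lemma \ref{path}, each element of $K_F$ is the restriction of a product of
$\delta$-small elements of $H(N,\DD\setminus F)$. By Lemma \ref{split}, each of
these is a product $f_1f_2$, where $f_i\in H(N,\DD\setminus F)$ is $5\eta$-small
and is the identity within distance $2r$ of $p_i$. The holes in
$\DD\setminus F$ have dense union in $N$ and diameter at most $\eta$, so one of
them, $D_i$, lies in $\{p_i\}^{[r]}$. By the choice of $\eta$, the map $f_i$ is
isotopic to the identity relative to $D_i$. Hence its restriction to $X$ lies in
$K_{F\cup\{D_i\}}$.

\begin{theorem}\label{list}
The following are equivalent for a subgroup $L$ of $G$.
\begin{enumerate}
\item $[G:L]<2^{\aleph_0}$.
\item $L$ is open.
\item $L=\mu_F^{-1}(\Lambda)$ for some finite $F\sub\DD$ and some subgroup
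$\Lambda$ of $\Mod(M_F)$.
\end{enumerate}
In this case there is a least finite $F$ with $K_F\leq L$, and 3 holds for this
$F$.
\end{theorem}
\pf $1\Rightarrow2$ is Theorem \ref{main} with $W=L$. If 3 holds, then $L$
contains the open subgroup $K_F$, so its index is countable.

$2\Rightarrow3$. Suppose $L$ contains all $\varepsilon$-small elements, and
choose $j$ with $\mesh\tau_j\leq\varepsilon/10$. Then $K_{F_j}\leq L$ by Lemma
\ref{path}. Let $F$ be a finite set of least size with $K_F\leq L$. We claim
that $F\sub F'$ whenever $K_{F'}\leq L$.

Suppose instead that $D\in F\setminus F'$, and let $E=F\setminus\{D\}$. By Lemma
\ref{KF}, the group $L\cap K_E$ contains both $K_F$ and $K_{E\cup F'}$. The
first of these is transitive on $\DD\setminus F$, and the second moves $D$ into
$\DD\setminus F$. So $L\cap K_E$ is transitive on $\DD\setminus E$. It fixes
each member of $E$. Conjugating $K_F=K_{E\cup\{D\}}$ by its elements, we get
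$$K_{E\cup\{D'\}}\leq L\qquad\hbox{for all }D'\in\DD\setminus E.$$
Lemma \ref{generate} now gives $K_E\leq L$, contrary to the choice of $F$. This
proves the claim.

If $g\in L$, then $K_{g(F)}=gK_Fg^{-1}\leq L$, so $g(F)=F$ by the claim. Thus
$K_F\leq L\leq G_F$, and 3 holds with $\Lambda=\mu_F(L)$.

\begin{coro}
The following hold for $G$, and in particular for the full homeomorphism group
of a Sierpi\'nski carpet of any dimension.
\begin{enumerate}
\item Every homomorphism from $G$ to a topological group with a dense subset of
size less than $2^{\aleph_0}$ is continuous.
\item $G$ has only one Polish group topology.
\item Every homomorphism from $G$ to a group of size less than $2^{\aleph_0}$
factors through $\Mod(M)$.
\end{enumerate}
\end{coro}
\pf
\begin{enumerate}
\item Let $\varphi:G\to\Gamma$ be such a homomorphism, and let $V$ be a
neighborhood of the identity in $\Gamma$. Choose a symmetric open neighborhood
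$U$ of the identity with $U^{32(n+1)}\sub V$. Fewer than $2^{\aleph_0}$ left
translates of $U$ cover $\Gamma$, and the preimage of each lies in a left
translate of $W=\varphi^{-1}(U^2)$. So $W$ is large, and
$\varphi^{-1}(V)\supseteq W^{16(n+1)}$ is a neighborhood of the identity by
Theorem \ref{main}.
\item By 1, the identity map from $G$ to $G$ with any other Polish group
topology is continuous. By the open mapping theorem it is a homeomorphism.
\item The kernel is normal, so the least set $F$ which Theorem \ref{list}
assigns to it is $G$-invariant. By Lemma \ref{KF}, $G$ is transitive on the
infinite set $\DD$. Hence $F=\emptyset$, and the kernel contains
$K_\emptyset=\ker\mu_\emptyset$.
\end{enumerate}

\begin{center}
REFERENCES
\end{center}

\begin{enumerate}
\item {[A] R. D. Anderson, {\em The algebraic simplicity of certain groups of
homeomorphisms,} Amer. J. Math. 80 (1958), 955--963.}

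\item {[B] B. L. Brechner, {\em On the dimensions of certain spaces of
homeomorphisms,} Trans. Amer. Math. Soc. 121 (1966), 516--548.}

\item {[C] J. W. Cannon, {\em A positional characterization of the
$(n-1)$-dimensional Sierpi\'nski curve in $S^n$ $(n\neq4)$,} Fund. Math. 79
(1973), 107--112.}

\item {[D N T] J. D. Dixon, P. M. Neumann and S. Thomas, {\em Subgroups of
small index in infinite symmetric groups,} Bull. London Math. Soc. 18 (1986),
580--586.}

\item {[D] B. Duchesne, {\em Topological properties of Wa\.zewski dendrite
groups,} J. \'Ec. polytech. Math. 7 (2020), 431--477.}

\item {[E K] R. D. Edwards and R. C. Kirby, {\em Deformations of spaces of
imbeddings,} Ann. of Math. 93 (1971), 63--88.}

\item {[J] W. Jakobsche, {\em The Bing--Borsuk conjecture is stronger than the
Poincar\'e conjecture,} Fund. Math. 106 (1980), 127--134.}

\item {[K] A. S. Kechris, {\em Classical descriptive set theory,} Springer,
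1995.}

\item {[K P] D. Kulshreshtha and A. Panagiotopoulos, {\em The homeomorphisms of
the Sierpi\'nski carpet are not classifiable by countable structures,}
arXiv:2404.01472.}

\item {[M1] K. Mann, {\em Automatic continuity for homeomorphism groups and
applications,} Geom. Topol. 20 (2016), 3033--3056.}

\item {[M2] K. Mann, {\em Automatic continuity for homeomorphism groups of
noncompact manifolds,} arXiv:2003.01173.}

\item {[R] C. Rosendal, {\em Automatic continuity in homeomorphism groups of
compact 2-manifolds,} Israel J. Math. 166 (2008), 349--367.}

\item {[R So] C. Rosendal and S. Solecki, {\em Automatic continuity of
homomorphisms and fixed points on metric compacta,} Israel J. Math. 162 (2007),
349--371.}

\item {[R Su] C. Rosendal and L. C. Suarez, {\em Aspects of automatic
continuity,} arXiv:2406.12143.}

\item {[Ro Sa] C. P. Rourke and B. J. Sanderson, {\em Introduction to
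piecewise-linear topology,} Springer, 1972.}

\item {[Sw] J. \'Swi\c{a}tkowski, {\em Trees of metric compacta and trees of
manifolds,} Geom. Topol. 24 (2020), 533--592.}

\item {[W] G. T. Whyburn, {\em Topological characterization of the Sierpi\'nski
curve,} Fund. Math. 45 (1958), 320--324.}
\end{enumerate}

\end{document}
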